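\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bits}{\{0,1\}}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\upd}[2]{[#1{\leftarrow}#2]}
\newcommand{\sub}[2]{\langle #1{\leftarrow}#2\rangle}
\newcommand{\st}[1]{\mathsf{#1}}

\title{Pushdown Games Require $2^n$ Time on Random-Access Machines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pushdown games are the two-player form of pushdown reachability. We determine
their deterministic time complexity without any hypothesis. A game of size $N$
in which pops lead to $n$ different states can be solved in time $O(nN2^n)$,
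and every deterministic word RAM needs time $N2^n/(n+\log N)^{O(1)}$, even on
sparse games with two stack symbols. In terms of the number of states, the
optimal base of the exponential is exactly $2$.

The same method shows that the $2^n$ subset construction is optimal for games
of imperfect information, that searching all $2^n$ assignments is optimal for
nondeterministic planning, and that reachability in second-order pushdown
systems has complexity $2^{n^2\pm O(n)}$. To our knowledge, these are the first
unconditional lower bounds for classical $\mathsf{EXPTIME}$-complete problems
that match the upper bounds in the leading constant of the exponent.
\end{abstract}

\section{Introduction}

A lower bound settles the complexity of a problem only when it meets an upper
bound in the same model of computation. Beyond near-linear time, this has
seldom been achieved without a hypothesis. We achieve it for pushdown games.

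In a pushdown game, two players, Eve and Adam, own the states of a pushdown
system. The owner of the current state chooses the next move, and Eve tries to
reach a target. If Adam never has a choice, this is pushdown reachability. With
both players it is the basic problem in branching-time model checking and in
synthesis for recursive programs~\cite{BEM97,Wal01,Ete04}. The known algorithms
are exponential in the number of \emph{exits}, the states that can be entered
by a pop. In a program, exits correspond to the values a procedure can return.

\paragraph*{Lower bounds.}
Stockmeyer and Chandra~\cite{SC79} proved that some natural games need
exponential time, by combining the time hierarchy theorem~\cite{HS65} with the
equivalence of alternating space and exponential time~\cite{CKS81}.
$\mathsf{EXPTIME}$-completeness is now known for pushdown games~\cite{Wal01},
games of imperfect information~\cite{Rei84}, nondeterministic
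planning~\cite{Lit97,Rin04} and second-order pushdown automata~\cite{Eng91}.
These proofs lose at least a constant factor in the exponent. They do not
exclude, for instance, solving games with $n$ states in time $1.5^n$. The same
kind of loss appears in the $n^{\Omega(k)}$ bounds for pebble
games~\cite{AIK84,Ber12}, automata intersection~\cite{SW15} and
Weisfeiler--Leman equivalence~\cite{OAI26b}.

Our starting point is the recent work of Balasubramanian and
Majumdar~\cite{BM26}, who do keep track of the constant. They describe $T$
steps of a multitape Turing machine by equations between sets of strings of
length $\log T+O(1)$, which they call relation programs. From this they derive
an $N^{2-\epsilon}$ lower bound for pushdown reachability. That bound is not
matched by an algorithm, and it concerns multitape machines, whereas the
algorithms of the field rely on random access.

\paragraph*{Our results.}
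We prove lower bounds that hold on the word RAM and are matched there.

\begin{theorem}[Pushdown Games]\label{thm:intro}
Pushdown games of size $N$ with $n\ge1$ exits can be solved in time $O(nN2^n)$.
Every deterministic word RAM that solves them needs time
$N2^n/(n+\log N)^{O(1)}$, even on sparse games with two stack symbols.
\end{theorem}

Theorem~\ref{thm:main} gives the range of the parameters. At one end, games
with $n$ states and size polynomial in $n$ have complexity $2^n$ up to a
polynomial factor. At the other end, games with $\gamma\log N$ exits form a
problem in $\mathsf P$ whose exponent is exactly $1+\gamma$.

\begin{theorem}[Three Further Tight Bounds]\label{thm:others}
On the deterministic word RAM, the following bounds hold for instances of
size $N$.
\begin{center}
\begin{tabular}{lll}
\hline
Problem & Upper bound & Lower bound\\
\hline
Games of imperfect information, $n$ states & $O(N2^n)$ & $2^n/n^{O(1)}$\\
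Nondeterministic planning, $n$ variables & $O(N2^n)$ & $2^{n-O(\sqrt n)}$\\
Second-order pushdown reachability, $n$ states & $O(n^4N2^{n^2})$ & $2^{n^2-O(n)}$\\
\hline
\end{tabular}
\end{center}
The lower bounds hold for all sufficiently large $n$, on instances of size
polynomial in $n$. Two signals suffice in the first row, and actions of
constant width suffice in the second.
\end{theorem}

The contribution lies in the lower bounds. The upper bounds are standard or
close to it. For pushdown games we evaluate the usual summary
equations~\cite{Wal01,Ete04} incrementally, which avoids the factor $4^n$ of the
saturation algorithm in~\cite{SSE06}.

We do not close the gap between $N^2$ and $N^3$ for one-player pushdown
reachability; as noted in~\cite{BM26}, a lower bound with a larger exponent
would give a polynomially superlinear lower bound for SAT. We also do not treat
randomized algorithms, for which any superpolynomial lower bound here would
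separate $\mathsf{BPP}$ from $\mathsf{EXPTIME}$.

\paragraph*{Proof Idea: From random-access machines to small games.}
We encode a RAM computation of $T$ steps in a game with $\log T+O(\log\log T)$
exits and then diagonalize. The encoding has three steps.

The first step describes the computation by tables indexed by $H$-bit strings,
where $H=\log T+O(\log\log T)$. The obvious description, with one entry for
each time and each address, needs $2\log T$ bits and would give only the base
$\sqrt2$. We instead arrange that every record the machine writes is read at
most once. A read request then travels from the name of its time to the name of
its record, changing one bit at a time, and the reply retraces the route. No two
requests meet, and each route depends only on earlier requests. Heath,
Kolesnikov and Ostrovsky~\cite{HKO23} and Heath~\cite{Hea23} showed that
circuits with cycles simulate RAMs with polylogarithmic overhead. We use that
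idea, in a deterministic form in which the wiring is given by in-place edits of
names.

The second step converts the tables into a relation program that only tests for
ones. Storing each bit together with its negation would double $H$. We avoid
this with Berkowitz's treatment of negation on a slice of the cube~\cite{Ber82}.

In the third step, the top $H$ stack symbols hold the current string, and Adam
may challenge Eve by popping. This technique is classical~\cite{CKS81,Wal01}.
Because only ones need to be checked, it costs one exit per bit.

\paragraph*{Conditional bounds and fine-grained complexity.}
Optimal bases have usually been derived from the Strong Exponential Time
Hypothesis~\cite{IP01}, which is now known to be false~\cite{OAI26a,Ant26}. The
clique and NFA acceptance hypotheses, which supported lower bounds for pushdown
problems, have been refuted too~\cite{VZ26,Jin26}. The second row of
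Theorem~\ref{thm:others} shows that a statement of the same strength is true for
two players who repeatedly modify $n$ Boolean variables by moves of constant
width.

\section{Preliminaries}

Logarithms are binary. We identify $H$-bit strings with numbers, most
significant bit first. The string $u\upd tc$ is $u$ with bit $t$ set to $c$.

A \emph{word RAM} has a finite program, a constant number of registers, and
$2^w$ memory cells of $w$ bits. It can load, store, branch, accept, reject, and
perform the usual arithmetic, bitwise and shift operations. The first cells
hold the input and the others hold zero. An algorithm that is compared with a
bound $B$ may use words of $O(\log B)$ bits. A machine with longer words can run
such an algorithm with constant slowdown.

\begin{definition}[Pushdown game]
A \emph{pushdown game} has a set $Q$ of states, each owned by Eve or by Adam, a
stack alphabet $\Gamma$, an initial configuration $(q_0,\gamma_0)$, and rules
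$(q,\gamma)\to(q',\beta)$ with $\beta\in\Gamma^*$ and $|\beta|\le2$. Such a rule
leads from the configuration $(q,\alpha\gamma)$ to $(q',\alpha\beta)$. The owner
of the current state chooses an applicable rule. A player who cannot move loses,
and Adam wins all infinite plays. The problem is to decide whether Eve has a
winning strategy.

The \emph{size} is the total number of states, symbols and rules. An
\emph{exit} is a state $q'$ that occurs in a rule $(q,\gamma)\to(q',\epsilon)$.
We call a game \emph{sparse} if at most four rules leave each state.
\end{definition}

A target for Eve is thus a state of Adam without rules. The \emph{winning
region} of Eve is the least set of configurations that contains each of her
configurations with some successor in the set, and each of Adam's
configurations with all successors in the set.

\begin{theorem}[Main Theorem]\label{thm:main}
Pushdown games of size $N$ with $n\ge1$ exits can be solved in time $O(nN2^n)$.
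Conversely, there is a constant $c$ such that the following holds for every
deterministic word RAM that solves pushdown games. If $L=n+\log N$ is
sufficiently large and $\min(N,2^n)\ge L^c$, then the machine takes at least
$N2^n/L^c$ steps on some sparse game with $\Gamma=\bits$, size at most $N$, and
at most $n$ exits.
\end{theorem}

\begin{corollary}\label{cor:main}
\begin{enumerate}[label=(\alph*)]
\item For every $\gamma>0$, games of size $N$ with at most $\gamma\log N$ exits
can be solved in time $O(N^{1+\gamma}\log N)$, but not in time
$O(N^{1+\gamma-\epsilon})$ for any $\epsilon>0$.
\item There is a constant $c$ such that games with at most $n$ states and size
at most $n^c$ cannot be solved in time $2^n/n^c$.
\end{enumerate}
\end{corollary}

\begin{remark}
Words of $(\log B)^{O(1)}$ bits and further polynomial-time instructions can be
simulated with a slowdown of $(\log B)^{O(1)}$. Allowing them only changes the
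constant $c$.
\end{remark}

Sections~\ref{sec:ram}, \ref{sec:rel} and~\ref{sec:games} carry out the three
steps of the encoding. Section~\ref{sec:fin} contains the diagonalization and
the upper bounds.

\section{From Random-Access Machines to Table Programs}\label{sec:ram}

\subsection{Table Programs}

An \emph{edit} is a map on $\bits^H$ that overwrites some fixed positions with
fixed bits. The identity is an edit.

\begin{definition}[Table program]
A \emph{table program} over $H$ bits has finitely many tables and rules. A
\emph{fact} has the form $\tau(z)=v$, where $\tau$ is a table, $z\in\bits^H$, and
$v$ is a word of a fixed length.

A rule consists of a table $\tau$, of $k\le2$ pairs $(\tau_i,f_i)$ of a table and
an edit, and of a Boolean circuit. For every $z$, and all facts
$\tau_i(f_i(z))=v_i$ that have been derived, the circuit is applied to
$(z,v_1,\dots,v_k)$. It outputs a success bit and a word $v$. If it succeeds, the
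fact $\tau(z)=v$ is derived.

The program is \emph{functional} if it derives at most one value for each
$\tau$ and $z$.
\end{definition}

We also use premises at $z-1$. Such a rule abbreviates $H$ rules, one for each
position $p$. The edit sets position $p$ to $0$ and all later positions to $1$,
and the circuit fails unless $p$ is the position of the last $1$ in $z$.

\begin{theorem}\label{thm:tables}
Given a RAM program $M$, an input $x$, a word length $w$ and a number $H\ge2$,
one can compute, in time polynomial in $|M|+|x|+w+H$, a functional table program
over $H$ bits with a table $S$ such that the following holds. If $M$ halts on
$x$ within $2^H/(8w)$ steps, then $S(2^{H-1}-1)$ has a value, and the first bit
of this value is $1$ iff $M$ accepts.
\end{theorem}

We prove this in three parts. Put $T=2^{H-1}$.

\subsection{Part 1: Reading Each Record Once}

As in~\cite{PR81}, place the memory cells at the leaves of a complete binary
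tree of depth $w$. We simulate $M$ by a walk that starts at the root at time $0$
and crosses one edge per time unit. For each step of $M$, it descends to the
cell accessed in that step, executes the step on arrival, and returns to the
root. Steps that access no cell use cell $0$, and after halting $M$ repeats an
idle step. By time $T-1$, the walk has simulated at least
$\lfloor 2^H/(8w)\rfloor$ steps.

For $t<T$, the \emph{record} $s(t)$ consists of:
\begin{itemize}
\item a bit telling whether $M$ has accepted, which comes first;
\item the time $t$, and the program counter and registers of $M$;
\item the current node, the direction of travel, and the content of the node if
it is a leaf;
\item for each of the at most three neighbors of the current node, the time of
its last visit, or a mark saying that it has not been visited.
\end{itemize}
The record determines the next node of the walk. Let the \emph{pointer} $a(t)$ be
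the time of the last visit to this next node, or $T+t$ if there has been none.
Write $m(z)=s(z)$ for $z<T$, and let $m(z)$ be the zero word for $T\le z<2^H$.

\begin{lemma}\label{lem:once}
The pointers $a(0),\dots,a(T-1)$ are distinct $H$-bit numbers, and each satisfies
$a(t)<t$ or $a(t)\ge T$. In time polynomial in $|M|+|x|+w+H$, one can construct
$s(0)$, a circuit that maps $s(t)$ to $a(t)$, and a circuit $C$ with
$s(t+1)=C\big(s(t),m(a(t))\big)$ for all $t<T-1$.
\end{lemma}

\begin{proof}
The pointers of the form $T+t$ are distinct. If $a(t)=t'<T$, then $t'<t$, and
$t+1$ is the first return to the node occupied at time $t'$. Hence $t'$
determines $t$.

Suppose that the walk moves from $v$ at time $t$ to $v'$, and that $v'$ was last
visited at time $t'$. Since then the walk has avoided $v'$, so it has stayed in
the component of $v$ in the tree with $v'$ removed. The content of $v'$ and the
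last visits to its neighbors other than $v$ are therefore still those stored in
$s(t')$. The last visit to $v$ was at time $t$. If $v'$ has never been visited,
then for the same reason its other neighbors have not been visited. If it is a
leaf, it then has its initial content, which a circuit with $x$ hard-wired can
compute. The remaining work is at most one instruction of $M$.
\end{proof}

\subsection{Part 2: Names for the Requests}

We now move a request from the name $t$ to the name $a(t)$. For $0\le j\le H$,
let $\rho_j(t)$ be the number of $t'<t$ such that $a(t')$ and $a(t)$ agree in their
first $j$ bits. The pointers are distinct, so $\rho_j(t)<2^{H-j}$. Define
\[
 \nu_j(t)=\text{the first $j$ bits of $a(t)$, followed by $\rho_j(t)$ written
 with $H-j$ bits.}
\]
Then $\nu_0(t)=t$ and $\nu_H(t)=a(t)$, and each map $\nu_j$ is injective.

To pass from $\nu_j$ to $\nu_{j+1}$, we overwrite the bits from right to left.
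For $j<H$ and $0\le r\le H$, define
\[
 \nu_{j,r}(t)=\text{the first $H-r$ bits of $\nu_j(t)$, followed by the last
 $r$ bits of $\nu_{j+1}(t)$.}
\]
The next lemma is the packing property of butterfly networks; see~\cite{Lei92}.

\begin{lemma}\label{lem:names}
If $t<t'$ and the pointers $a(t),a(t')$ agree in bit $j+1$, then
$\nu_{j,r}(t)\ne\nu_{j,r}(t')$.
\end{lemma}

\begin{proof}
If $r\ge H-j$, then $\nu_{j,r}=\nu_{j+1}$, which is injective. Let $r<H-j$, and
suppose that the two names are equal. Then the two pointers share their first
$j$ bits, and hence their first $j+1$ bits. Counting the pointers in the time
interval $[t,t')$ that have these prefixes gives
\[
 0<\rho_{j+1}(t')-\rho_{j+1}(t)\le\rho_j(t')-\rho_j(t).
\]
The numbers $\rho_j(t)$ and $\rho_j(t')$ agree except in their last $r$ bits, so
the right-hand side is less than $2^r$. But $\rho_{j+1}(t)$ and $\rho_{j+1}(t')$
agree in their last $r$ bits, so their difference is a multiple of $2^r$. This
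is a contradiction.
\end{proof}

\subsection{Part 3: The Rules}

We first list the \emph{intended facts}. Here $t<T$, $j<H$, $0\le r\le H$, and
$b$ is bit $j+1$ of $a(t)$. Values are padded to a common length.
\begin{align*}
 S(t)&=s(t), & R_H(z)&=m(z)\quad\text{for all }z,\\
 P_j(\nu_j(t))&=a(t)\quad\text{(also for $j=H$)}, & R_j(\nu_j(t))&=m(a(t)),\\
 P_{j,r,b}(\nu_{j,r}(t))&=\big(a(t),\nu_{j+1}(t)\big), &
 R_{j,r,b}(\nu_{j,r}(t))&=m(a(t)).
\end{align*}
The tables $P$ carry requests and the tables $R$ carry replies. There are also
counters. Let $z$ consist of a $j$-bit string $u$ followed by a number $i$, and
suppose that at least $i$ pointers begin with $u$. Then $K_j(z)=(k_0,k_1)$ is
intended, where $k_b$ counts how many of the first $i$ such pointers begin with
$ub$. By Lemma~\ref{lem:names} and the injectivity of $\nu_j$, each entry of each
table has at most one intended value.

The rules are as follows, for $j<H$, $1\le r\le H$, $b,c\in\bits$ and $p=H-r+1$.

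\smallskip\noindent\emph{Computation.}
\begin{enumerate}[label=(\arabic*)]
\item Derive $S(0)=s(0)$. For $0<z<T$, from $S(z-1)=s$ and $R_0(z-1)=v$ derive
$S(z)=C(s,v)$.
\item From $S(z)=s$ derive $R_H(z)=s$. For $z\ge T$ derive $R_H(z)=0$.
\end{enumerate}
\emph{Requests.}
\begin{enumerate}[label=(\arabic*),resume]
\item From $S(z)=s$ derive $P_0(z)=a$, where $a$ is the pointer of the record $s$.
\item If the last $H-j$ bits of $z$ are zero, derive $K_j(z)=(0,0)$. Otherwise,
from $K_j(z-1)=(k_0,k_1)$ and $P_j(z-1)=a$ derive $K_j(z)$ by adding $1$ to the
counter indexed by $a_{j+1}$.
\item From $P_j(z)=a$ with $a_{j+1}=b$ and $K_j(z)=(k_0,k_1)$ derive
$P_{j,0,b}(z)=(a,y)$, where $y$ consists of the first $j+1$ bits of $a$ followed
by $k_b$.
\item From $P_{j,r-1,b}(z\upd pc)=(a,y)$ with $y_p=z_p$ derive $P_{j,r,b}(z)=(a,y)$.
\item From $P_{j,H,b}(z)=(a,y)$ derive $P_{j+1}(z)=a$.
\end{enumerate}
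\emph{Replies.}
\begin{enumerate}[label=(\arabic*),resume]
\item From $P_{j,H,b}(z)=(a,y)$ and $R_{j+1}(z)=v$ derive $R_{j,H,b}(z)=v$.
\item From $P_{j,r-1,b}(z)=(a,y)$ with $y_p=c$ and $R_{j,r,b}(z\upd pc)=v$ derive
$R_{j,r-1,b}(z)=v$.
\item From $R_{j,0,b}(z)=v$ derive $R_j(z)=v$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:tables}]
There are $O(H^2)$ rules, and their circuits can be built in polynomial time.

We claim that intended premises give intended conclusions. For (1)--(3), this is
Lemma~\ref{lem:once} together with $\nu_0(t)=t$. In (4), if $z=ui$ with $i>0$,
then $P_j(z-1)$ is the $i$th pointer that begins with $u$. In (5), we have
$z=\nu_j(t)$ for some $t$, so $k_b=\rho_{j+1}(t)$ and $y=\nu_{j+1}(t)$. For (6) and
(9), observe that $\nu_{j,r}(t)$ is $\nu_{j,r-1}(t)$ with bit $p$ replaced by bit
$p$ of $\nu_{j+1}(t)$. Rules (7), (8) and (10) use $\nu_{j,H}=\nu_{j+1}$,
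$\nu_{j,0}=\nu_j$ and $\nu_H(t)=a(t)$. Thus only intended facts are derived, and
the program is functional.

Next we show by induction on $t$ that $S(t)$, and all requests and replies of
time $t$, are derived. Rule (1) gives $S(t)$, and (3) gives $P_0(\nu_0(t))$.
Suppose that $P_j(\nu_j(t))$ has been derived. Rule (4) gives $K_j(\nu_j(t))$,
since it needs $P_j$ only for earlier times. Rules (5)--(7) then lead to
$P_{j+1}(\nu_{j+1}(t))$. So the request arrives at $a(t)$. As $a(t)<t$ or
$a(t)\ge T$, rule (2) gives $R_H(a(t))$. Finally, (8)--(10) carry the reply back
to $R_0(t)$. In particular, $S(T-1)=s(T-1)$ is derived.
\end{proof}

\section{From Table Programs to Monotone Relation Programs}\label{sec:rel}

\subsection{Relation Programs}

\begin{definition}[Relation program~\cite{BM26}]
A \emph{relation program} $\Pi$ over $H$ bits has $|\Pi|$ variables, which denote
subsets of $\bits^H$. Each variable $A$ has one equation $A:=E$, where $E$ is one of
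\[
 \top,\qquad\bot,\qquad[u_t=c],\qquad A_1\vee A_2,\qquad A_1\wedge A_2,\qquad
 A_1\sub tc.
\]
These denote all strings, no strings, the strings with bit $t$ equal to $c$, a
union, an intersection, and the set of $u$ with $u\upd tc\in A_1$. The sets
$\sem A$ are the least solution. They are obtained by starting from empty sets
and applying the equations in rounds.

We call $\Pi$ \emph{monotone} if all its tests have the form $[u_t=1]$.
\end{definition}

Compound right-hand sides are expanded with auxiliary variables, which does not
change the least solution. In a monotone program every $\sem A$ is upward
closed, by induction on the rounds.

\begin{theorem}\label{thm:rel}
Given a functional table program over $H$ bits, a table $S$ and a string $z_0$,
one can compute in polynomial time a monotone relation program over $H$ bits and
a variable $A_0$ such that $0^H\in\sem{A_0}$ iff $S(z_0)$ has a value whose first
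bit is $1$.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:rel}}

\paragraph*{Part 1: From words to bits.}
For each table $\tau$, position $i$ and bit $c$, take a variable $A_{\tau,i,c}$.
It is to contain the $z$ for which $\tau(z)$ has a value with bit $i$ equal to
$c$. For each gate $g$ in the circuit of a rule, take variables $B_{g,0}$ and
$B_{g,1}$, defined as follows.
\begin{itemize}
\item If $g$ reads bit $t$ of $z$, then $B_{g,c}:=[u_t=c]$.
\item If $g$ reads bit $i$ of the premise $(\tau',f)$, then $B_{g,c}$ is
$A_{\tau',i,c}$ followed by the at most $H$ substitutions that make up $f$.
\item If $g=g'\wedge g''$, then $B_{g,1}:=B_{g',1}\wedge B_{g'',1}$ and
$B_{g,0}:=B_{g',0}\vee B_{g'',0}$. Disjunctions are dual, negations exchange the
two variables, and constants use $\top$ and $\bot$.
\end{itemize}
Let $\st{Ready}$ be the conjunction, over the premises of the rule, of
$B_{g,0}\vee B_{g,1}$, where $g$ reads the first bit of that premise. Define
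$A_{\tau,i,c}$ as the disjunction, over the rules for $\tau$, of
$\st{Ready}\wedge B_{g_0,1}\wedge B_{g_i,c}$. Here $g_0$ is the success gate and
$g_i$ is the $i$th output gate.

By induction on derivations, each $\sem{A_{\tau,i,c}}$ contains its intended set.
For the converse, give the variables $A_{\tau,i,c}$ their intended sets and
compute the other variables from them. If $z\in\st{Ready}$, then every premise has
a value at the edited string, and this value is unique because the program is
functional. So $z\in B_{g,c}$ holds exactly when gate $g$ evaluates to $c$ on these
values. Hence, if $z$ lies in the right-hand side for $A_{\tau,i,c}$, some rule
derives a value of $\tau(z)$ with bit $i$ equal to $c$. The intended sets are
therefore closed under the equations, and so they contain the least solution.

Finally, let $A_*$ be $A_{S,1,1}$ followed by substitutions that overwrite the
whole string with $z_0$.

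\paragraph*{Part 2: Removing the tests for zero.}
For $1\le t\le H$ and $0\le k\le H$, let $Z_t^k$ be the set of strings with at least
$k$ ones outside position $t$. These sets have monotone definitions of total size
$O(H^3)$. Indeed, a string has at least $k\ge1$ ones in $I\cup\{i\}$, where
$i\notin I$, iff it has at least $k$ ones in $I$, or it has $u_i=1$ and at least
$k-1$ ones in $I$. If $u$ has exactly $k$ ones, then $u\in Z_t^k$ iff $u_t=0$.

Replace each variable $A$ from Part~1 by copies $A^0,\dots,A^H$. The equation of
$A^k$ is that of $A$ with superscript $k$ on every variable, except in two cases.
The test $[u_t=0]$ becomes $Z_t^k$, and the equation $A:=B\sub tc$ becomes
\[
 A^k:=\big([u_t=1]\wedge B^{k-1+c}\sub tc\big)\ \vee\
      \big(Z_t^k\wedge B^{k+c}\sub tc\big).
\]
Copies with a superscript out of range stand for $\bot$.

The sets $Z_t^k$ do not depend on the copies, so we may treat them as constants
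and evaluate each right-hand side above in a single round. Let $u$ have exactly
$k$ ones. In the displayed equation, exactly one of the two guards holds at $u$,
and the superscript that goes with it is the number of ones in $u\upd tc$. It
follows by induction on the rounds that $u$ belongs to $A^k$ after any given
round iff it belongs to $A$ after that round. Taking $A_0=A_*^0$ proves the
theorem. \qed

\section{From Monotone Relation Programs to Games}\label{sec:games}

Fix a monotone program $\Pi$ over $H$ bits and a variable $A_0$. Its
\emph{evaluation game} has positions $(A,u)$. Eve chooses the next variable at a
disjunction, Adam chooses it at a conjunction, and $A:=A_1\sub tc$ leads to
$(A_1,u\upd tc)$. At a constant or a test, the play ends, and Eve wins iff it is
true at $u$. Adam wins infinite plays. By the definition of the least solution,
Eve wins from $(A,u)$ iff $u\in\sem A$.

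\begin{theorem}\label{thm:red}
One can compute each of the following instances, and each is positive iff
$0^H\in\sem{A_0}$:
\begin{enumerate}[label=(\alph*)]
\item for any $0\le g<H$, a sparse pushdown game with $\Gamma=\bits$, with $H-g$
exits and size $O(2^gH|\Pi|)$;
\item a pushdown game with $H+3$ states;
\item a game of imperfect information with $H+2\lceil\log|\Pi|\rceil+4$ states and
two signals;
\item for any fixed $k$, a planning problem of width at most $2k+1$ with
$H+k\lceil|\Pi|^{1/k}\rceil+1$ variables;
\item if $H=m^2$, a second-order pushdown system with $m+3$ states.
\end{enumerate}
The time is $2^g(H|\Pi|)^{O(1)}$ in (a), and $(H|\Pi|)^{O(1)}$ in the other cases.
\end{theorem}

The problems in (c)--(e) are defined in the parts that treat them.

\subsection{Part 1: Pushdown Games}

Put $n=H-g$, and write $u=xy$ with $|x|=g$ and $|y|=n$. A configuration
\emph{represents} $(A,xy)$ if its state is $(A,x)$ and its stack ends in $y$. Unless
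we say otherwise, a move leaves the stack unchanged and is available under both
top symbols.

\paragraph*{Checking a one.}
There are states $d_0,\dots,d_n$. The state $d_0$ belongs to Adam and has no rules.
The others belong to Eve. For $i\ge2$, the state $d_i$ pops either symbol and moves
to $d_{i-1}$. The state $d_1$ can only pop a $1$, and it moves to $d_0$. So Eve wins
from $d_i$ iff the $i$th symbol from the top is $1$. The game has no other pops,
and its exits are $d_0,\dots,d_{n-1}$.

\paragraph*{The equations.}
The state $(A,x)$ depends on the equation of $A$.
\begin{itemize}
\item For a constant, or a test $[u_t=1]$ with $t\le g$, the truth value is known.
The state has no rules. It belongs to Adam if the value is true and to Eve
otherwise.
\item For a test $[u_t=1]$ with $t>g$, the state moves to $d_{H-t+1}$.
\item For $A_1\vee A_2$ Eve, and for $A_1\wedge A_2$ Adam, moves to $(A_1,x)$ or
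$(A_2,x)$.
\item For $A_1\sub tc$ with $t\le g$, the state moves to $(A_1,x\upd tc)$.
\item For $A_1\sub tc$ with $t>g$, the players go through rounds $i=1,\dots,n$, which
use fresh states, and then enter $(A_1,x)$. In round $t-g$, the bit $c$ is pushed.
In every other round, Eve either pushes $0$ or announces $1$. After an
announcement, Adam either pushes $1$ or challenges by moving to $d_n$.
\end{itemize}
At the start of round $i$, exactly $i-1$ new symbols lie above $y$. So the $n$th
symbol from the top is $y_i$, and Eve wins a challenge iff $y_i=1$.

The game starts with the stack $0$, pushes $n$ zeros and enters $(A_0,0^g)$. It is
sparse and has size $O(2^gH|\Pi|)$.

\paragraph*{Correctness.}
Consider a configuration that represents $(A,u)$. If $u\in\sem A$, Eve follows her
winning strategy in the evaluation game and copies every bit faithfully. She wins
all challenges, and if there is none, she wins as in the evaluation game.

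If $u\notin\sem A$, Adam maintains this condition. At a conjunction he picks a
conjunct that does not contain $u$. While a string is copied, he challenges exactly
the false announcements, and he wins if he challenges. Otherwise the new string is
bitwise at most $u\upd tc$. Since $u\upd tc\notin\sem{A_1}$ and $\sem{A_1}$ is upward
closed, the new string is not in $\sem{A_1}$ either. So the play is infinite or Eve
gets stuck. This proves (a).

For (b), take $g=0$. The states other than $d_0,\dots,d_n$ never inspect the stack,
so we can keep them on top of it. Replace all of them by two states, one for each
player, and let $o(q)$ be the one for the owner of $q$. A move from $q$ to $q'$ that
pushes $\beta\in\{\epsilon,0,1\}$ becomes $(o(q),q)\to(o(q'),\beta q')$. A move from $q$
to $d_i$ becomes $(o(q),q)\to(d_i,\epsilon)$. The game starts in $(o(q_0),q_0)$ and has
$H+3$ states.

\subsection{Part 2: Games of Imperfect Information}

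Such a game has states, actions, signals, a start state and a target. Its
transitions are tuples (state, action, signal, state), with at least one for each
state and action. In every round Eve picks an action and Adam picks a matching
transition from the current state. Eve sees only the signal. She wins if she has a
strategy under which every play visits the target.

Her \emph{knowledge} is the set of last states of the plays that are consistent
with her actions and signals so far and have avoided the target. By K\H{o}nig's
lemma, she wins iff she can force her knowledge to become empty when Adam picks
the signals~\cite{Rei84}. This is a game on subsets of states.

Number the variables of $\Pi$ with $\lambda=\lceil\log|\Pi|\rceil$ bits. Our states are
$\st{start}$, $\st{target}$, $\st{trap}$, $\st{driver}$, the states $d_1,\dots,d_H$,
and the states $e_{i,b}$ for $i\le\lambda$ and $b\in\bits$. Let $\st{code}(A)$ be the set
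of $e_{i,b}$ such that bit $i$ of the number of $A$ is $b$. The position $(A,u)$ will
correspond to the knowledge
\[
 K(A,u)=\{\st{driver}\}\cup\st{code}(A)\cup\{d_t:u_t=0\}.
\]
Each action belongs to a variable $A$. Under either signal $o\in\{1,2\}$, it has the
following transitions. The states $\st{target}$ and $\st{trap}$ loop, and
$\st{start}$ moves to every state of $K(A_0,0^H)$. The state $e_{i,b}$ moves to
$\st{target}$ if it lies in $\st{code}(A)$, and to $\st{trap}$ otherwise.

For the remaining states, we say that an action \emph{continues with $B$} if each
$d_t$ loops and $\st{driver}$ moves to itself and to every state of $\st{code}(B)$.
\begin{itemize}
\item For $A_1\vee A_2$, there are two actions, which continue with $A_1$ and $A_2$.
\item For $A_1\wedge A_2$, one action continues with $A_o$ under the signal $o$.
\item For $A_1\sub tc$, one action continues with $A_1$, with one change. If $c=1$,
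then $d_t$ moves to $\st{target}$ instead of looping. If $c=0$, then $\st{driver}$ can
also move to $d_t$.
\item For $\top$, one action sends $\st{driver}$ and all $d_t$ to $\st{target}$. For
$[u_t=1]$, the action is the same except that $d_t$ moves to $\st{trap}$.
\item For $\bot$, one action continues with $A$ itself.
\end{itemize}
Suppose that Eve's knowledge is $K(A,u)$. An action of another variable puts
$\st{trap}$ into her knowledge for good. The actions of $A$ make the moves of the
evaluation game, and they empty her knowledge exactly at the true constants and
tests. This proves (c).

\subsection{Part 3: Nondeterministic Planning}

A planning problem has Boolean variables, an initial assignment, a goal variable
and a set of actions. An action has a precondition and one or more effects, each
a consistent set of literals. Eve picks an action whose precondition holds, and
Adam picks one of its effects, whose literals are then made true. The question is
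whether Eve can force the goal variable to become true. The \emph{width} is the
largest number of literals in a precondition or an effect.

We use $H$ variables for $u$, a goal variable, and $k$ groups of
$\lceil|\Pi|^{1/k}\rceil$ control variables. Each variable $A$ of $\Pi$ is named by a
distinct choice of one control variable from each group. Initially, only the
control variables that name $A_0$ are true.

The actions for $A$ require its $k$ control variables. An effect that moves to $B$
sets those of $B$ and clears those of $A$ that are not shared with $B$. A disjunction
gets two actions, and a conjunction gets one action with two effects. For
$A_1\sub tc$, the effect also assigns $c$ to $u_t$. For $\top$, one action sets the
goal. For $[u_t=1]$, the same action has the additional precondition $u_t$. For
$\bot$, there is no action. This is the evaluation game, and the width is at most
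$2k+1$. This proves (d).

\subsection{Part 4: Second-Order Pushdown Reachability}

A \emph{second-order pushdown system} has a single player and a stack of stacks. A
rule $(q,\gamma)\to(q',\mathit{op})$ applies in state $q$ when the topmost stack ends
in $\gamma$. The operation replaces $\gamma$ by a word of length at most $2$, or it is
$\st{copy}$, which duplicates the topmost stack, or $\st{drop}$, which removes it.

Write $(p,\alpha)\Downarrow r$ if the system, started in $p$ with the single stack
$\alpha$, can reach $r$ with no stack left. The reachability problem asks whether
$(q_0,\gamma_0)\Downarrow q_f$. Splitting a run at the moment when a copy is dropped
shows that $\Downarrow$ is the least relation with the following properties, for each
rule $(q,\gamma)\to(q',\mathit{op})$:
\begin{enumerate}[label=(\roman*)]
\item if $\mathit{op}$ writes $\beta$ and $(q',\alpha\beta)\Downarrow r$, then
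$(q,\alpha\gamma)\Downarrow r$;
\item if $\mathit{op}=\st{drop}$, then $(q,\alpha\gamma)\Downarrow q'$;
\item if $\mathit{op}=\st{copy}$, $(q',\alpha\gamma)\Downarrow s$ and
$(s,\alpha\gamma)\Downarrow r$, then $(q,\alpha\gamma)\Downarrow r$.
\end{enumerate}

Index the $H=m^2$ bits by pairs $(i,j)$. Our states are $1,\dots,m$, $\st{run}$,
$\st{call}$ and $\st{ok}$. A \emph{data stack} $\alpha$ is a word of symbols $(i,j,c)$.
It represents the string $u(\alpha)$ obtained from $0^H$ by carrying out the
assignments $u_{ij}\leftarrow c$ from bottom to top.

In state $i$, the symbol $(i',j,c)$ can be popped without changing the state if
$i'\ne i$ or $c=1$. We add the following rules, with fresh symbols $F_{ij}$:
\begin{gather*}
 (i,(i,j,1))\to(j,\st{drop}),\qquad (i,(i,j,0))\to(\st{run},F_{ij}),\qquad
 (\st{run},F_{ij})\to(\st{call},\st{copy}),\\
 (\st{call},F_{ij})\to(i,\epsilon),\qquad
 (j',F_{ij})\to(j',\st{drop})\quad\text{for }j'\in\{1,\dots,m\}\setminus\{j\}.
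\end{gather*}
Thus the symbol $(i,j,1)$ adds $j$ to the possible results from state $i$, and
$(i,j,0)$ filters $j$ out. By induction on $\alpha$, we have
$(i,\alpha)\Downarrow r$ iff $r\in\{1,\dots,m\}$ and $u(\alpha)_{ir}=1$.

The variables of $\Pi$ are also stack symbols. The rules for $A$ are as follows, and
$\bot$ has none.
\begin{center}
\begin{tabular}{ll}
$\top$: & $(\st{run},A)\to(\st{ok},\st{drop})$\\
$A_1\vee A_2$: & $(\st{run},A)\to(\st{run},A_1)$,\quad $(\st{run},A)\to(\st{run},A_2)$\\
$A_1\sub{ij}c$: & $(\st{run},A)\to(\st{run},(i,j,c)A_1)$\\
$A_1\wedge A_2$: & $(\st{run},A)\to(\st{call},\st{copy})$,\quad
 $(\st{call},A)\to(\st{run},A_1)$,\quad $(\st{ok},A)\to(\st{run},A_2)$\\
$[u_{ij}=1]$: & $(\st{run},A)\to(\st{call},\st{copy})$,\quad
 $(\st{call},A)\to(i,\epsilon)$,\quad $(j,A)\to(\st{ok},\st{drop})$
\end{tabular}
\end{center}
We claim that $(\st{run},\alpha A)\Downarrow r$ iff $r=\st{ok}$ and $u(\alpha)\in\sem A$.
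For a test, this follows from the previous paragraph. In the other cases,
properties (i)--(iii) reproduce the equation of $A$. One direction then follows by
induction on the length of the run, and the other by induction on the rounds of
$\Pi$. Asking whether $(\st{run},A_0)\Downarrow\st{ok}$ proves (e), and completes the
proof of Theorem~\ref{thm:red}.

\section{Putting It All Together}\label{sec:fin}

An \emph{evaluator} is a deterministic word RAM that receives a monotone program
$\Pi$ over $H$ bits, a variable $A_0$ and a number $0\le g<H$, and decides whether
$0^H\in\sem{A_0}$. It uses words of $O(H+\log|\Pi|)$ bits and may use $g$ as it likes.

\begin{lemma}\label{lem:diag}
There is an integer $c_0$ such that the following holds for every evaluator, all
sufficiently large $H$, and all $0\le g<H$. On some input $(\Pi,A_0,g)$ over $H$ bits
with $|\Pi|\le H^{c_0}$, the evaluator takes more than $2^H/H^2$ steps.
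\end{lemma}

\begin{proof}
Theorems~\ref{thm:tables} and~\ref{thm:rel} turn $(M,x,w,H)$ into a pair $(\Pi,A_0)$ in
time $(|M|+|x|+w+H)^d$, where $d$ is an absolute integer. If $M$ halts on $x$ within
$2^H/(8w)$ steps, then $0^H\in\sem{A_0}$ iff $M$ accepts. Put $c_0=d+1$.

Fix an evaluator, and let $D$ be the following program. On input $x=(M,1^w,1^H,g)$,
it computes the pair $(\Pi,A_0)$ for $(M,x,w,H)$. It then clears its workspace, runs
the evaluator on $(\Pi,A_0,g)$, and accepts iff the evaluator rejects.

Run $D$ with word length $w=\kappa H$ on $x=(D,1^w,1^H,g)$, where the constant $\kappa$
is large enough for the evaluator. We have $|\Pi|=O(H^d)$, so $|\Pi|\le H^{c_0}$ for
large $H$. Suppose that the evaluator takes at most $2^H/H^2$ steps. Then $D$ halts
within $O(H^d+2^H/H^2)$ steps, which is less than $2^H/(8w)$ for large $H$. Hence $D$
accepts $x$ iff $0^H\in\sem{A_0}$. By the definition of $D$, it accepts $x$ iff
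$0^H\notin\sem{A_0}$. This is a contradiction.
\end{proof}

\paragraph*{The lower bound for pushdown games.}
Fix an algorithm for pushdown games. Together with Theorem~\ref{thm:red}(a), it gives
an evaluator. When $|\Pi|\le H^{c_0}$ and $H$ is large, the game has size at most
$2^gH^{c_1}$ and is built in at most $2^gH^{c_1}$ steps, for an absolute constant $c_1$.
Put $c=c_1+3$.

Let $L=n+\log N$ be large and $\min(N,2^n)\ge L^c$. Choose
\[
 g=\big\lfloor\log(N/L^{c_1})\big\rfloor\ge0,\qquad H=n+g.
\]
Then $H\le L$ and $2^H\ge N2^n/(2L^{c_1})$, so $H$ is large as well. Take the input given
by Lemma~\ref{lem:diag}. Its game has $n$ exits and size at most $N$. Building the game
takes at most $2^gH^{c_1}\le2^H/H^3$ steps, because $2^n\ge L^{c_1+3}$. The algorithm must
therefore spend $\Omega(2^H/H^2)$ steps on this game, which is at least $N2^n/L^c$ for
large $L$. This is the lower bound in Theorem~\ref{thm:main}. Taking
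$n=\lfloor\gamma\log N\rfloor$ gives the lower bound in Corollary~\ref{cor:main}(a).

\paragraph*{The other lower bounds.}
Parts (b)--(e) of Theorem~\ref{thm:red} take time polynomial in $H$ when
$|\Pi|\le H^{c_0}$. By Lemma~\ref{lem:diag}, every algorithm for one of these problems
therefore spends $\Omega(2^H/H^2)$ steps on one of the instances, for every large $H$ to
which that part applies. Given $n$, choose the largest such $H$ for which all these
instances have at most $n$ states or variables. In (b), this is $H=n-3$, which gives
Corollary~\ref{cor:main}(b). In (c), it is $H=n-O(\log n)$. In (d), with $k=2c_0$, it is
$H=n-O(\sqrt n)$. In (e), it is $H=(n-3)^2$. These give the lower bounds in
Theorem~\ref{thm:others}.

\paragraph*{The upper bound for pushdown games.}
Let $E$ be the set of exits. Call $(q,\gamma)$ a \emph{head} if $q\in E$, or it is the
initial configuration, or it is the state and top symbol on either side of a rule.
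There are $O(nN)$ heads, and every reachable configuration with a nonempty stack has
a head on top.

The algorithm marks heads and rules \emph{at} sets $X\subseteq E$. Let $Y(\gamma,X)$ be the
set of exits $p$ such that $(p,\gamma)$ is currently marked at $X$. Marks are added by the
following conditions for as long as possible, where $\beta,\beta'\in\Gamma$.
\begin{itemize}
\item A rule with right-hand side $(q',\epsilon)$ is marked at $X$ if $q'\in X$.
\item A rule with right-hand side $(q',\beta)$ is marked at $X$ if $(q',\beta)$ is marked at $X$.
\item A rule with right-hand side $(q',\beta\beta')$ is marked at $X$ if $(q',\beta')$ is marked
at some present or past value of $Y(\beta,X)$.
\item A head of Eve is marked at $X$ if some rule leaving it is marked at $X$. A head of
Adam is marked at $X$ if all rules leaving it are.
\end{itemize}
Each $Y(\beta,X)$ takes at most $n+1$ values, so $O(nN2^n)$ implications are created in
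total. We attach each implication to its premise when it is created, and fire it once
the premise is marked. For each $X$ and each head of Adam, we count the unmarked rules.
The total time is $O(nN2^n)$. Let $X_\epsilon$ be the set of Adam's exits. The algorithm
accepts iff $(q_0,\gamma_0)$ is marked at $X_\epsilon$.

For soundness, suppose that Eve wins from $(p,\alpha)$ for all $p\in X$. We claim that she
wins from $(q,\alpha\gamma)$ if $(q,\gamma)$ is marked at $X$, and from the successor under any
rule leaving $(q,\gamma)$ that is marked at $X$. We use induction on the order of marking,
for all $X$ and $\alpha$ at once. Only the third condition needs an argument. By induction,
Eve wins from $(p,\alpha\beta)$ for each $p$ in the value of $Y(\beta,X)$ that was used. A second
application, to this set and the stack $\alpha\beta$, shows that she wins from
$(q',\alpha\beta\beta')$. Taking $X=X_\epsilon$ and $\alpha=\epsilon$ shows that the algorithm accepts
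only if Eve wins.

For completeness, use the final marks to define $X_{\alpha\gamma}=Y(\gamma,X_\alpha)$. Call
$(q,\alpha\gamma)$ \emph{good} if $(q,\gamma)$ is marked at $X_\alpha$, and call $(q,\epsilon)$ good if $q$
belongs to Adam. For an exit $p$, the configuration $(p,\alpha)$ is good iff $p\in X_\alpha$.
By the first three conditions, a rule that leads from a reachable configuration
$(q,\alpha\gamma)$ to a good configuration is marked at $X_\alpha$. By the fourth, the reachable
good configurations satisfy the two closure conditions that define the winning region.
So every reachable winning configuration is good. This completes the proof of
Theorem~\ref{thm:main} and Corollary~\ref{cor:main}.

\paragraph*{The other upper bounds.}
The game on knowledge sets and the game on assignments of a planning problem can each
be built in time $O(N2^n)$, and solved in linear time by backward induction.

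A second-order system with $n$ states gives a pushdown game in which Eve's state $(p,r)$
with stack $\alpha$ claims that $(p,\alpha)\Downarrow r$. She chooses a rule. In case (i) the stack
is rewritten. In case (ii), which she may use only if $q'=r$, she moves to a target. In
case (iii) she also chooses $s$, and Adam chooses between $(q',s)$ and $(s,r)$. This game has
size $O(n^2N)$ and at most $n^2$ exits, so it can be solved in time $O(n^4N2^{n^2})$. This
completes the proof of Theorem~\ref{thm:others}.

\section{Conclusion}

For four classical problems, we have shown that no deterministic algorithm improves the
leading constant in the exponent of the natural fixed-point computation. This includes
symbolic methods, however well they do in practice. The reason is that each of these
computations can encode an arbitrary RAM computation of nearly the same length.

The method certifies the number of facts that a fixed-point computation stores. It is
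tight here because each fact can be derived cheaply. It falls short when combining facts
costs much more than storing them, as in one-player pushdown reachability, and proving a
tight bound for such a problem remains open.

\subsection*{AI Methodology}
This paper was written by an AI system. Its proofs have not been formally verified.

\end{document}
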